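# Long-range fermions at order $1/N^2$ and the range of the critical duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the dimension of the Hubbard-Stratonovich field in the long-range Gross-Neveu model to order $1/N^2$, for general dimension $d$ and decay exponent $s$. We also compute the scalar dimension in the long-range Gross-Neveu-Yukawa model to two loops, for general $N$. Both reduce to the known short-range results at the crossover. The two models agree at this new order for $s>1+d/4$. Below this line their conjectured duality fails, and the infra-red stable fixed point of the Yukawa model is a different theory.

## 1 Introduction

The Gross-Neveu (GN) model [1] has an interacting ultra-violet fixed point in $2<d<4$. The same conformal field theory (CFT) is reached in the infra-red (IR) limit of the Gross-Neveu-Yukawa (GNY) model [2]. This duality has been tested at high orders in the $1/N$ and $\epsilon$ expansions.

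In long-range models the kinetic term is a fractional power of momentum, controlled by an exponent $s$ [3]. The dimension of the fundamental field is then fixed by $s$, up to a value $s_\star$ at which the model crosses over to short-range behavior [4–6].

Chai, Chakraborty, Goykhman and Sinha [7] introduced long-range versions of the GN and GNY models. They computed CFT data at order $1/N$ in the first and at one loop in the second. Finding agreement, they conjectured that the GN fixed point is the IR stable GNY fixed point throughout

$$d/2<s<\min(d/2+1,\,s_\star),\qquad 1<d<4. \tag{1.1}$$

Rong later studied the four-fermion model at two loops near $s=d/2+1$ in $d=3$ [8]. Fraser-Taliente obtained its sphere free energy to order $1/N$ and showed that the local theory is an extremum in $s$ [9]. To our knowledge, the scaling dimensions at general $s$ are known only to order $1/N$, and the Yukawa model only to one loop.

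In this paper we go one order further on both sides. The results are as follows.

1. The dimension $\Delta_\sigma$ of the Hubbard-Stratonovich field through order $1/N^2$ is given by (3.14). It consists of gamma and digamma functions and one convergent one-dimensional integral. We also obtain, in closed form, the dimensions of the adjoint bilinear at order $1/N^2$ and of $\sigma^2$ at order $1/N$.
2. The scalar dimension in the GNY model through two loops, exact in $N$, is given by (4.7).
3. The two expansions agree through order $\epsilon^2/N^2$ for $s>1+d/4$. For $s<1+d/4$ the conjecture of [7] is false. At large $N$, the range (1.1) must therefore be reduced to
$$1+d/4<s<\min(d/2+1,\,s_\star). \tag{1.2}$$
On the line $s=1+d/4$ the expansion proceeds in powers of $1/\sqrt N$, and we compute the first such terms.

We use the self-consistency method of Vasiliev, Pismak and Honkonen [10], applied to the short-range GN model in [11]. We combine it with minimal subtraction, in the spirit of [12]. All results are statements about perturbative expansions.

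Section 2 lists the short-range results used as checks. Section 3 treats the long-range GN model. Section 4 treats the GNY model and the duality, and section 5 is a discussion. The integrals are evaluated in the appendices.

## 2 Brief review of short-range models

We consider $n$ Dirac fermions and set $N=n\,\mathrm{tr}\,\mathbb I$ and $h=d/2$. The digamma and trigamma functions are denoted $\psi_0$ and $\psi_1$, and hats denote short-range quantities. Write

$$\hat\Delta_\psi=\frac{d-1+\eta}{2},\qquad \hat\Delta_\sigma=1-\eta-\chi,\qquad s_\star=2-\eta .$$

At large $N$ one has $\eta=\eta_1+O(N^{-2})$ and [11]

$$\eta_1=-\frac{2(h-1)\Gamma(d-1)}{N\,h\,\Gamma(h)^3\,\Gamma(1-h)},$$

$$\chi=\frac{h\,\eta_1}{h-1}+\frac{h\,\eta_1^2}{(h-1)^2}\Big[(2h-1)(\Psi-h)+3h(h-1)\Theta\Big]+O(N^{-3}), \tag{2.1}$$

where

$$\Psi=\psi_0(d-1)+\psi_0(1-h)-\psi_0(h)-\psi_0(1),\qquad \Theta=\psi_1(h)-\psi_1(1).$$

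The operator $\sigma^2$ has $\hat\Delta_{\sigma^2}=2+2(d-1)\eta_1+O(N^{-2})$. In $d=3$, the exponent $\eta$ and the dimension of the $U(n)$ adjoint bilinear are [11, 13]

$$\eta=\frac{8}{3\pi^2N}+\frac{1792}{27\pi^4N^2}+\dots,\qquad \hat\Delta_{\rm adj}=2+\frac{32}{3\pi^2N}+\frac{4096}{27\pi^4N^2}+\dots \tag{2.2}$$

For the GNY model in $d=4-\epsilon$, with $R=\sqrt{N^2+132N+36}$, the two-loop results are [14]

$$\eta=\frac{\epsilon}{N+6}+\frac{720+3N-82N^2+(N+66)R}{108(N+6)^3}\,\epsilon^2, \tag{2.3}$$

$$\hat\Delta_\phi=1-\frac{3\epsilon}{N+6}+\frac{52N^2-57N+36+(11N+6)R}{36(N+6)^3}\,\epsilon^2. \tag{2.4}$$

None of these enters the derivations below.

## 3 Long-range Gross-Neveu model

After the Hubbard-Stratonovich transformation, the critical action is [7]

$$S_{\rm GN}=\int d^dx\,\big(\bar\psi\,\mathcal K\,\psi+g_0\,\sigma\bar\psi\psi\big),\qquad \mathcal K(p)\propto i\not p\,|p|^{s-2}.$$

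The field $\sigma$ is odd under reflections, so fermion loops with one or three $\sigma$ legs vanish. The non-local kinetic term fixes $\Delta_\psi=(d-s+1)/2$. We use the notation

$$b=s-1,\qquad A(x)=\frac{\Gamma(h-x)}{\Gamma(x)},\qquad V(x)=\frac{\Gamma(h-x+\frac12)}{\Gamma(x+\frac12)},\qquad v=V(b/2),\qquad X=\frac{\Gamma(h)A(b)}{v^2},$$

$$B(x)=\psi_0(x)+\psi_0(h-x),\qquad B_0=\psi_0(1)+\psi_0(h),\qquad B_f=\psi_0(\tfrac s2)+\psi_0(h+1-\tfrac s2).$$

Note that $A(x)A(h-x)=V(x)V(h-x)=1$, that $A'/A=-B$, and that $V'/V=-B_f$ at $x=b/2$.

At the critical point the exact propagators are pure powers. We normalize the fields so that they are

$$S(p)=\frac{-i\not p}{|p|^{b+1}},\qquad D(p)=\frac1{|p|^{2(h-b+\delta)}},\qquad \Delta_\sigma=b-\delta . \tag{3.1}$$

The vertex functions are sums of skeleton graphs, meaning graphs built from (3.1) with no self-energy insertions. For the moment, regard $\delta$ as a free parameter. The skeleton series is then a renormalizable expansion in a coupling $g_0$ of dimension $\delta$, with no wave-function renormalization. Power divergences are discarded, which amounts to tuning all relevant couplings.

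Two conditions determine the critical point.

- Scale invariance requires the renormalized coupling to be a zero of the beta function of the skeleton series.
- The action has no kinetic term for $\sigma$, so its Dyson equation is $D^{-1}=\Pi$, where $\Pi$ is the self-energy.

The fermion Dyson equation gives no further condition. All of its terms are the same power of $p$, so it only fixes the normalization of $\mathcal K$.

We define $u_0=g_0^2/\big((4\pi)^h\Gamma(h)\big)$ and $u_0=\mu^{2\delta}Z_g^2u$. We will find $u\sim\delta\sim1/N$, so the vertex is needed at orders $u$, $u^2$ and $Nu^3$.

### 3.1 $\langle\sigma\bar\psi\psi\rangle$

We normalize the tree-level vertex to $1$. The overall counterterm of a logarithmically divergent graph does not depend on the external momenta, so we may choose them graph by graph.

**One loop.** Consider the one-loop graph with an extra factor $|k|^{-2\delta'}$ in its integrand. By (A.1), it equals $u_0|p|^{-2\delta-2\delta'}T_i(\delta,\delta')$, with

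$$T_1=-\Gamma(h)\,A(b+\delta')\,A(h-b+\delta)\,A(h-\delta-\delta'),$$

$$T_2=-\Gamma(h)\,v\,V(h-\tfrac b2+\delta+\delta')\,A(h-\delta-\delta').$$

For $T_1$, the $\sigma$ leg has zero momentum and $k$ is the internal fermion momentum. For $T_2$, one fermion leg has zero momentum and $k$ flows through the vertex to which that leg is attached. Expanding,

$$T_i=-\frac1{\delta+\delta'}-c_i+\dots,\qquad c_1=B_0-B(b),\qquad c_2=B_0-B_f . \tag{3.2}$$

The one-loop counterterm is therefore $u/\delta$.

**Two loops.** There are four skeleton graphs: the ladder, two graphs with a corrected outer vertex, and the crossed ladder. The ladder equals $T_1(\delta,0)T_1(\delta,\delta)$. Each corrected-vertex graph equals $T_2(\delta,0)T_2(\delta,\delta)$, if the fermion leg at the corrected vertex has zero momentum. Subtracting the subdivergence gives

$$T_i(\delta,0)\Big[T_i(\delta,\delta)+\frac1\delta\Big]=-\frac1{2\delta^2}+\frac{c_i}{2\delta}+O(1). \tag{3.3}$$

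The crossed ladder has no subdivergence. At zero external momenta its integrand is $S(q_2)S(q_1+q_2)^2S(q_1)D(q_1)D(q_2)$. At fixed $q=q_1+q_2$, (A.1) gives

$$\int\frac{d^dq_1}{\pi^h}\,\frac{q_1\cdot q_2}{(|q_1||q_2|)^{d-b+1}}=-\frac{X}{\Gamma(h)}\,|q|^{2b-d}. \tag{3.4}$$

The remaining integral of $|q|^{-d-4\delta}$ produces the pole $-u^2X/(2\delta)$.

**Box graphs.** At order $Nu^3$, the external $\sigma$ enters a fermion loop. Three $\sigma$ lines, with momenta $q_1+q_2+q_3=0$, join this loop to the open fermion line. The trace over the loop is $N$ times

$$\tau=\frac{(k+q_1)\cdot(k-q_3)}{|k|^{2b}\,|k+q_1|^{b+1}\,|k-q_3|^{b+1}} .$$

There are $3!$ ways to attach the three lines. If $q_i$ and $q_j$ are the outer two, the open line contributes $q_i\cdot q_j/(|q_i||q_j|)^{b+1}$. Each pair occurs twice, and the pairs $(1,2)$ and $(2,3)$ give equal integrals.

Including the sign of the fermion loop and the overall integral of $|q|^{-d-6\delta}$, the pole is

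$$-\frac{2Nu^3\,\Gamma(h)^2}{3\delta}\,(\mathcal C+2\mathcal W), \tag{3.5}$$

where

$$\mathcal C=\int\frac{\tau\;q_1\cdot q_3}{(|q_1||q_3|)^{d-b+1}|q_2|^{d-2b}},\qquad \mathcal W=\int\frac{\tau\;q_1\cdot q_2}{(|q_1||q_2|)^{d-b+1}|q_3|^{d-2b}} . \tag{3.6}$$

In (3.6), any one line momentum is fixed to a unit vector, and the other two loop momenta are integrated with measure $d^dk/\pi^h$ each.

The fermion loop has degree of divergence $d-4b$, and the subgraphs with four external fermion legs have degree $2b-d$. The integrals therefore converge for $d/4<b<d/2$, which includes the range (1.2). Elsewhere they are defined by analytic continuation.

**Fixed point.** The residue of the simple pole of $Z_g$ is

$$z(u)=u-\tfrac12u^2(c_1+2c_2-X)+\tfrac23Nu^3\Gamma(h)^2(\mathcal C+2\mathcal W).$$

The beta function is $\beta_g/g=-\delta+2u\,z'(u)$. It vanishes when

$$\delta=2u-2u^2(c_1+2c_2-X)+4Nu^3\Gamma(h)^2(\mathcal C+2\mathcal W)+O(N^{-3}). \tag{3.7}$$

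### 3.2 $\langle\sigma\sigma\rangle$

The skeleton self-energy consists of the fermion bubble and the two-loop kite. By (A.1),

$$\Pi(p)=\frac{u_0}{u_1}\,|p|^{d-2b}\Big(1+u_0|p|^{-2\delta}K+\dots\Big),\qquad u_1\equiv-\frac1{N\,\Gamma(h)\,v^2A(d-b)}, \tag{3.8}$$

where $K$ is the ratio of the kite to the bubble. The kite integrand is

$$\mathrm{tr}\,\big[S(k)S(l)S(l-p)S(k-p)\big]\,D(k-l).$$

We evaluate it with the index-shift trick of [10], which was also used in [7]. Change the index $b/2$ of the first two fermion lines to $b/2-\xi$, and that of the other two to $b/2+\xi$. The graph is even in $\xi$, as one sees from $k\to p-k$, $l\to p-l$. The degrees of divergence of the graph and of its vertex subgraphs do not change. Taking $\xi=\delta/2$ therefore changes the result only by a factor $1+O(\delta^2)$.

For this choice, (A.2) applies to the lines $k$, $l$ and $k-l$. The remaining three integrals are of the form (A.1), and give

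$$K=-\Gamma(h)\,A(h-\delta)^2A(2\delta)\,\frac{V(\frac{b+\delta}2)^2}{v^2}\,\frac{A(d-b-\delta)}{A(d-b)}\,\big(1+O(\delta^2)\big). \tag{3.9}$$

Since $\Gamma(h)A(h-\delta)^2A(2\delta)=\frac2\delta\big(1+O(\delta^2)\big)$, we obtain

$$K=-\frac2\delta+2B_f-2B(d-b)+O(\delta).$$

The pole cancels against $Z_g^2=1+2u/\delta$. The equation $D^{-1}=\Pi$ at $|p|=\mu$ then gives

$$u=u_1-2u_1^2\big(B_f-B(d-b)\big)+O(N^{-3}). \tag{3.10}$$

### 3.3 Dimension of $\sigma$

The box integrals are evaluated in appendix B. The first is elementary:

$$\mathcal C=-\frac{A(b)^3A(d-2b)}{v^2}\;\frac{d-1+(d-1-2b)^2}{4b^2}. \tag{3.11}$$

For the second, set $a=s/2$ and define

$$F^m_{p,q}(t)=\frac{\Gamma(p)\Gamma(q)}{\Gamma(m)}\,{}_2F_1(p,q;m;-t),\qquad f_1=F^{h+1}_{a,\,h-b},\quad f_2=F^{h+1}_{a,\,a+h-b},\quad f_3=F^{h}_{b,\,h-a}.$$

Let a superscript $ij$ on $f_k$ denote the shift $(p,q)\to(p+i,q+j)$. Then

$$\mathcal W=-\int_0^\infty dt\,t^h\;\frac{f_1^{11}f_2f_3-f_1f_2^{11}f_3+f_1f_2f_3^{11}+2f_1^{01}f_2f_3^{01}}{2\,\Gamma(a)^2\,\Gamma(b)\,\Gamma(d-2b)} . \tag{3.12}$$

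This integral converges for $d/4<b<d/2$. At $s=d$, which lies in (1.2) only for $d<2$, it is understood as a limit.

As $b\to d/4$, the large-$k$ region of (3.6) produces the pole $1/\big(\Gamma(h)(2b-h)\big)$. The remaining integral is (3.4), so

$$\mathcal C\simeq\mathcal W\simeq-\frac{2X}{\Gamma(h)^2\,(4b-d)} . \tag{3.13}$$

We now substitute (3.10) into (3.7). The terms with $B_f$ cancel, and we arrive at

$$\boxed{\;\Delta_\sigma=s-1-2u_1+2u_1^2\,(\mathcal E+\mathcal B)+O(N^{-3})\;} \tag{3.14}$$

with

$$\mathcal E=3B_0-B(b)-2B(d-b)-X,\qquad \mathcal B=\frac{2\,\Gamma(h)}{v^2A(d-b)}\,(\mathcal C+2\mathcal W). \tag{3.15}$$

The term $-2u_1$ is the $1/N$ result of [7].

### 3.4 Composite operators

The adjoint bilinear $\bar\psi T\psi$ is renormalized by the graphs of section 3.1, except that the box graphs vanish because $\mathrm{tr}\,T=0$. Its anomalous dimension is the right-hand side of (3.7) without the last term. Hence

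$$\Delta_{\rm adj}=d-s+1+2u_1-2u_1^2\,\mathcal E+O(N^{-3}). \tag{3.16}$$

At order $1/N$, the only skeleton graph renormalizing $\sigma^2$ is $-\frac12\int\frac{d^dq}{(2\pi)^d}D(q)^2\,\Gamma_4(q)$. Here $\Gamma_4$ is the fermion loop with external momenta $(q,-q,0,0)$. Four of its six orderings give $\mathrm{tr}\,S(k)^3S(k+q)$, and two give $\mathrm{tr}\,S(k)^2S(k+q)^2$. By (A.1),

$$\Gamma_4=\frac{Ng_0^4}{(4\pi)^h}\,A(d-2b)\big[4v\,V(3b/2)+2A(b)^2\big]\,|q|^{d-4b}.$$

The logarithmic divergence of the $q$ integral gives

$$\Delta_{\sigma^2}=2\Delta_\sigma+2Nu_1^2\,\Gamma(h)\,A(d-2b)\big[2v\,V(3b/2)+A(b)^2\big]+O(N^{-2}). \tag{3.17}$$

### 3.5 Continuity of CFT data at $s=s_\star$

At $b=1$ we have

$$2u_1=\frac{h\,\eta_1}{h-1},\qquad \partial_b\log u_1=B_f-B(d-1)=-\Psi,\qquad \mathcal E=-2\Psi .$$

Using (3.11) and the value (B.4) of $\mathcal W$, we also find

$$\mathcal B=2(2h-1)-6(h-1)\Theta .$$

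Setting $b=1-\eta$ in (3.14) now gives $\Delta_\sigma=1-\eta-\chi$, with

$$\chi=2u_1+2u_1\eta_1\Psi+4u_1^2\big[\Psi+3(h-1)\Theta-(2h-1)\big]$$

and $u_1$ evaluated at $b=1$. This equals (2.1) for every $d$. In the same way, (3.17) gives $2+2(d-1)\eta_1$, and (3.16) reproduces $\hat\Delta_{\rm adj}$ in (2.2).

There is also a check away from $s_\star$. Let $s=h+1-\varepsilon$ with $\varepsilon\to0$. Then $u_1\simeq\varepsilon/N$ and $\mathcal E\simeq-2/\varepsilon$. The double poles of $\mathcal C$ and $2\mathcal W$ cancel (appendix B.2), so $\mathcal B=O(1)$. Thus

$$\Delta_\sigma=h-\varepsilon\Big(1+\frac2N+\frac4{N^2}+\dots\Big)+O(\varepsilon^2).$$

This is the expansion of $h-\varepsilon N/(N-2)$, the one-loop value found at $d=3$ in [8].

## 4 Long-range Gross-Neveu-Yukawa model

The action is [7]

$$S_{\rm GNY}=\int d^dx\,\Big(\bar\theta\,\mathcal K\,\theta+\tfrac12(\partial\phi)^2+g_0\,\phi\bar\theta\theta+\frac{\kappa_0}{24}\phi^4\Big),\qquad d=4-\epsilon_2,\quad s=\frac d2+\epsilon_1 .$$

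We take $\epsilon_1,\epsilon_2>0$ to be of the same order $\epsilon$, and write $\Delta_\phi=h-1+\gamma_\phi$.

The one-loop fermion self-energy is proportional to $g^2/(2-s)$, which is not small in this regime. It must be resummed, as in the scalar case [4, 5]. The exact propagators (3.1) accomplish this, with $\delta=\epsilon_1-\gamma_\phi$.

For $\gamma_\phi>0$, the term $p^2$ is negligible in the IR compared with $D^{-1}=|p|^{2-2\gamma_\phi}$. The Dyson equation is therefore again $D^{-1}=\Pi$.

The new ingredient is the quartic coupling, whose dimension $d-4\Delta_\phi=\epsilon_2-4\gamma_\phi$ is small. We denote the renormalized value of $\kappa_0/\big((4\pi)^h\Gamma(h)\big)$ by $\lambda$. We keep $N$ finite and count $u\sim\lambda\sim\epsilon$.

### 4.1 $\langle\phi\bar\theta\theta\rangle$

At $d=4$, $b=1$ we have $c_1=1$, $c_2=0$ and $X=1$, so the $u^2$ term in (3.7) vanishes. Once its quartic subdivergence is subtracted, the box contributes only at order $\epsilon^3$.

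There is one new two-loop graph, in which the quartic vertex replaces the fermion loop of the box. It has no subdivergence. By (3.4) it equals $+2Xu\lambda\log(\Lambda/p)$ for a cutoff $\Lambda$, while the one-loop graph is $-2u\log(\Lambda/p)$. The condition $\beta_g=0$ becomes

$$\epsilon_1-\gamma_\phi=2u-2Xu\lambda+O(\epsilon^3),\qquad X=1+O(\epsilon). \tag{4.1}$$

### 4.2 $\langle\phi\phi\phi\phi\rangle$

The three scalar bubbles contribute $-3\lambda^2\log(\Lambda/p)$, and the six fermion loops contribute $12Nu^2\log(\Lambda/p)$. Hence

$$\beta_\lambda=-(d-4\Delta_\phi)\,\lambda+3\lambda^2-12Nu^2+\dots \tag{4.2}$$

One loop suffices here, because $\lambda$ enters $\gamma_\phi$ only at second order.

### 4.3 $\langle\phi\phi\rangle$

Each graph of $\Pi$ scales as $|p|^{2-2\omega}$ with small $\omega$, and has an overall pole $1/\omega$. Differentiating $D^{-1}/p^2=\Pi/p^2$ with respect to $\log|p|$ at $|p|=\mu=1$ removes these poles and gives

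$$\gamma_\phi=\sum_{\rm graphs}\omega\,\Pi_{\rm graph}.$$

Three graphs contribute through second order.

- The bubble has $\omega=\epsilon_1$. Its contribution is $\epsilon_1u_0/u_1$, where (3.8) gives
$$u_1=\frac{2\epsilon_1}N\Big(1-\tfrac32\epsilon_1+\tfrac14\epsilon_2+\dots\Big). \tag{4.3}$$
- The kite has $\omega=\epsilon_1+\delta$. The index shift does not change $\omega$, so (3.9) remains accurate to relative order $\epsilon^2$. It gives $\frac{\epsilon_1+\delta}{\epsilon_1}K=-\frac2\delta-3+O(\epsilon)$.
- The scalar sunset has $\omega=\epsilon_2-3\gamma_\phi$. At leading order it equals $-\frac{\lambda^2}6\,\Gamma(\omega-1)/\Gamma(3)$, so it contributes $\lambda^2/12$.

With $u_0=u(1+2u/\delta)$, the sum is finite:

$$\gamma_\phi=\frac{Nu}2\Big(1+\tfrac32\epsilon_1-\tfrac14\epsilon_2-3u\Big)+\frac{\lambda^2}{12}+O(\epsilon^3). \tag{4.4}$$

At leading order, (4.1), (4.2) and (4.4) give

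$$u=\frac{2\epsilon_1}{N+4},\qquad \lambda_\pm=\frac{e\pm\sqrt{e^2+144Nu^2}}6,\qquad e=\epsilon_2-\frac{4N\epsilon_1}{N+4}. \tag{4.5}$$

The root $\lambda_+$ is the fixed point found in [7].

At one loop, $\lambda$ does not enter the flow of the other couplings. So $\partial_\lambda\beta_\lambda=\pm\sqrt{e^2+144Nu^2}$ is an eigenvalue of the stability matrix, and $\lambda_-$ is unstable.

To check the other directions, let $\rho=2-s$, and let $y$ be the non-local fraction of the running fermion kinetic term. The running value of $\eta$ is then $u+\rho y$, so

$$\beta_y=y\,(u+\rho y-\rho),\qquad \beta_u=u\big[-\epsilon_2+(N+4)u+2(u+\rho y)\big]. \tag{4.6}$$

The fixed point has $u$ as in (4.5) and $y=1-u/\rho$, which is positive for $s<s_\star$. The stability matrix of (4.6) has positive trace and determinant $(N+4)u\rho y>0$. Thus $\lambda_+$ is IR stable.

Eliminating the second-order correction to $u$ between (4.1) and (4.4), we obtain

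$$\boxed{\;\Delta_\phi=1-\frac{\epsilon_2}2+\frac{N\epsilon_1}{N+4}+\frac{Nu\,\big(3\epsilon_1-\frac12\epsilon_2-6u+2\lambda\big)+\frac13\lambda^2}{N+4}+O(\epsilon^3)\;} \tag{4.7}$$

where $u$ and $\lambda$ are given by (4.5). A single scalar bubble renormalizes $\phi^2$, so

$$\Delta_{\phi^2}=2\Delta_\phi+\lambda+O(\epsilon^2). \tag{4.8}$$

To test (4.7) at $s_\star$, set $\epsilon_2=\epsilon$ and $\epsilon_1=\epsilon/2-\eta$. At leading order $u=\epsilon/(N+6)$ and $\lambda_+=(6-N+R)\,\epsilon/\big(6(N+6)\big)$. The numerator of the last fraction in (4.7) becomes

$$\frac{74N^2+12N+72+(34N+12)R}{108(N+6)^2}\,\epsilon^2 .$$

Subtracting $N$ times the $\epsilon^2$ term of (2.3) gives $N+4$ times the $\epsilon^2$ term of (2.4). The two-loop dimension is therefore continuous at $s_\star$ for every $N$.

### 4.4 Range of the critical duality

We first expand the GN result near $d=4$, where $4b-d=4\epsilon_1-\epsilon_2$. From (3.13) and (3.15),

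$$\mathcal E=\frac2{\epsilon_1}-3+O(\epsilon),\qquad \mathcal B=\frac{24\epsilon_1}{4\epsilon_1-\epsilon_2}+O(\epsilon).$$

Together with (4.3), this gives

$$\Delta_\sigma=s-1-\frac{4\epsilon_1-6\epsilon_1^2+\epsilon_1\epsilon_2}N+\frac1{N^2}\Big[16\epsilon_1-72\epsilon_1^2+8\epsilon_1\epsilon_2+\frac{192\,\epsilon_1^3}{4\epsilon_1-\epsilon_2}\Big]+O(\epsilon^3,N^{-3}). \tag{4.9}$$

Similarly, (3.17) gives $\Delta_{\sigma^2}=2\Delta_\sigma+\lambda_{\rm GN}$ at leading order, with

$$\lambda_{\rm GN}=\frac{48\,\epsilon_1^2}{N(4\epsilon_1-\epsilon_2)} .$$

There are three cases.

**Above the line, $s>1+d/4$.** Here $4\epsilon_1>\epsilon_2$, and the stable root is $\lambda_+=\lambda_{\rm GN}+O(N^{-2})$. Expanding (4.7) in $1/N$ reproduces every term of (4.9), and (4.8) reproduces $\Delta_{\sigma^2}$. This confirms the duality through order $\epsilon^2/N^2$.

**Below the line, $s<1+d/4$.** Now it is the unstable root $\lambda_-$ that equals $\lambda_{\rm GN}$ and reproduces (4.9). The stable root tends to $(\epsilon_2-4\epsilon_1)/3$ as $N\to\infty$. At the stable fixed point, to leading order in $\epsilon$ and $1/N$,

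$$\Delta_{\phi^2}-\Delta_{\sigma^2}=\frac{\epsilon_2-4\epsilon_1}3,\qquad \Delta_\phi-\Delta_\sigma=\frac{(\epsilon_2-4\epsilon_1)(\epsilon_2+32\epsilon_1)}{27N}. \tag{4.10}$$

The two theories therefore differ in the part $0<4\epsilon_1<\epsilon_2$ of the domain (1.1). The comparison in [7] could not detect this, because the quantities matched there do not depend on $\lambda$.

At $N=\infty$, the field $\phi$ is a generalized free field of dimension $s-1$ with a quartic interaction. The stable fixed point is then the long-range Ising fixed point of [3].

The obstruction is present in every dimension. By large-$N$ factorization, the symmetric operator $\sigma^4$ has dimension $4(s-1)+O(1/N)$. It is relevant for $s<1+d/4$. There the GN fixed point has at least two relevant symmetric operators, $\sigma^2$ and $\sigma^4$, whereas a fixed point reached by tuning only the mass has one. The pole (3.13) marks the place where $\sigma^4$ becomes marginal.

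**Near the line.** In any dimension, take $d-4b=O(N^{-1/2})$ and keep the coupling $\lambda$, which is then $O(N^{-1/2})$. The coefficients of $u\lambda$ in (4.1) and of $\lambda^2$ and $Nu^2$ in (4.2) hold for general $d$ at $4b=d$. The Dyson equation gives $u=u_1\big(1+O(1/N)\big)$, since $\lambda$ first enters it through $\lambda^2$. At the stable fixed point we find

$$\Delta_\phi=b-2u_1+2Xu_1\lambda_++O(N^{-2}),\qquad \lambda_+=\frac{d-4b+\sqrt{(d-4b)^2+144Nu_1^2}}6 . \tag{4.11}$$

For $4b-d\gg N^{-1/2}$ this reproduces the pole of (3.14). On the line itself the pole is replaced by half-integer powers of $N$:

$$\Delta_\phi=\frac d4-2u_1+4X\sqrt N\,u_1^2+O(N^{-2}),\qquad \Delta_{\phi^2}=\frac d2+2\sqrt N\,u_1+O(N^{-1}).$$

## 5 Discussion

We have extended the critical data of both long-range fermionic models by one order. The two calculations share their skeleton graphs, so their agreement mainly tests the treatment of the quartic subdivergence. The independent tests are the $1/N^2$ result (2.1) for all $d$, the two-loop result (2.4) for all $N$, and the limit $s\to d/2+1$.

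For $2<d<4$ and large $N$, the line $s=1+d/4$ bisects the window (1.1), and the duality survives only in the upper half. In $d=3$ the surviving range is $7/4<s<s_\star$. At finite $N$ the roots $\lambda_\pm$ do not cross, so the stable fixed point passes smoothly from one regime to the other.

The two-loop equations also locate the lower end of this line of fixed points. For $\epsilon_1=O(\epsilon_2^2)$, equations (4.1) and (4.4) give $u=2(\epsilon_1-\epsilon_2^2/108)/(N+4)$. The fermions therefore decouple when $s-1$ equals the dimension of the short-range Ising field, slightly above $s=d/2$.

We have not reduced $\mathcal W$ to gamma functions for general $s$. The stable fixed point below $s=1+d/4$ is under quantitative control only near $d=4$ or near that line. A natural next step is $\Delta_{\sigma^2}$ at order $1/N^2$.

## A Some useful identities

Let $S_x(k)=\not k/|k|^{2x+1}$. The standard one-loop integrals are

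$$\int\frac{d^dk}{\pi^h}\frac1{|k|^{2x}|k-p|^{2y}}=A(x)A(y)A(d-x-y)\,|p|^{d-2x-2y},$$

$$\int\frac{d^dk}{\pi^h}\,S_x(k)S_y(k-p)=V(x)V(y)A(d-x-y)\,|p|^{d-2x-2y}. \tag{A.1}$$

We use the star-triangle relation (see e.g. [7]) in the form

$$\frac{S_x(k)S_x(l)}{|k-l|^{2(h-2x)}}=\frac{V(x)^2}{A(2x)}\int\frac{d^dw}{\pi^h}\,\frac{S_{h-x}(k-w)\,S_{h-x}(l-w)}{|w|^{4x}} . \tag{A.2}$$

The one-loop triangle has the Mellin-Barnes representation [15]

$$\int\frac{d^dx}{\pi^h}\prod_{i=1}^3\frac1{|x-y_i|^{2a_i}}=\int\frac{dz_1dz_2}{(2\pi i)^2}\,\frac{\prod_{k=1}^3\Gamma(z_k)\,\Gamma(z_k+h-a_i-a_j)\,|y_i-y_j|^{-2z_k}}{\Gamma(a_1)\Gamma(a_2)\Gamma(a_3)\,\Gamma(d-\sum a_i)} . \tag{A.3}$$

Here $(i,j,k)$ runs over cyclic permutations of $(1,2,3)$, and $\sum z_k=\sum a_i-h$.

## B Box integrals

### B.1 The integral $\mathcal C$

Fix $|k|=1$, and set $k_1=k+q_1$ and $k_3=k-q_3$. Apply the trace of (A.2), with $x=b/2$, to the lines $k_1$, $k_3$ and $k_1-k_3$. The $k_1$ and $k_3$ integrals then factorize:

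$$\mathcal C=-\frac{v^2}{A(b)}\int\frac{d^dw}{\pi^h}\,\frac{M_{\mu\nu}(k-w)\,M_{\mu\nu}(k-w)}{|w|^{2b}},\qquad M_{\mu\nu}(r)=\int\frac{d^dy}{\pi^h}\,\frac{y_\mu(r-y)_\nu}{(|y||r-y|)^{d-b+1}} .$$

The tensor $M_{\mu\nu}$ is a convolution of two gradients, so it is proportional to $\partial_\mu\partial_\nu|r|^{2b-d+2}$. Its trace is given by (3.4). Hence

$$M_{\mu\nu}=-\frac{A(b)}{2b\,v^2}\,|r|^{2b-d}\Big(\delta_{\mu\nu}-(d-2b)\frac{r_\mu r_\nu}{r^2}\Big).$$

The bracket squares to $d-1+(d-1-2b)^2$. The $w$ integral gives $A(b)^2A(d-2b)$, and (3.11) follows.

### B.2 The integral $\mathcal W$

We follow the Mellin-Barnes approach to two-loop integrals of [16]. We work in the region $b>1$, $b+1<h<2b$, where straight contours exist, and continue analytically at the end.

Use $2(k+q_1)\cdot(k-q_3)=(k+q_1)^2+(k-q_3)^2-q_2^2$, and apply (A.3) to each of the three terms. In the last term, shift $z_2$ by one. With $c=h-a-b$ and $\sum z_i=2b-h$, the result is

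$$\int\frac{d^dk}{\pi^h}\,\tau=\int\frac{dz_1dz_2}{(2\pi i)^2}\,\frac{P\;\Gamma(z_1+c)\,\Gamma(z_2+h-b)\,\Gamma(z_3+c)}{2\,\Gamma(a)^2\,\Gamma(b)\,\Gamma(d-2b)}\prod_{i=1}^3\frac{\Gamma(z_i)}{|q_i|^{2z_i}},$$

where $P=(a-1)(z_1+z_3+2c)-(d-2b-1)z_2$. On the plane $\sum z_i=2b-h$, this polynomial can be rewritten as

$$P=z_1(z_1+c)-z_2(z_2+h-b)+z_3(z_3+c)+2(z_1+c)(z_3+c). \tag{B.1}$$

With $|q_3|=1$, the remaining integral in (3.6) is of the form (A.1). It equals

$$-V(h-\tfrac b2+z_1)\,V(h-\tfrac b2+z_2)\,A(h-b+z_3).$$

Apart from $P$, the integrand is now a product of three Mellin transforms

$$\int_0^\infty dt\,t^{p-z-1}F^m_{p,q}(t)=\frac{\Gamma(z)\,\Gamma(z+q-p)\,\Gamma(p-z)}{\Gamma(m-p+z)},$$

with the parameters of $f_1$, $f_2$ and $f_3$. A factor $z$ raises $p$ by one, and a factor $z+q-p$ raises $q$ by one, at fixed power of $t$. Since $\sum(p_i-z_i)=h+1$, Parseval's formula turns (B.1) into (3.12).

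At large $t$, $F^m_{p,q}$ decays as $t^{-\min(p,q)}$, up to a logarithm. Every term in the integrand of (3.12) then falls at least as fast as one of $t^{h-2b-1}$, $t^{b-h-1}$ and $t^{-a-1}$. The formula therefore extends to $h/2<b<h$.

For $b=h-\varepsilon$ with $\varepsilon\to0$, the leading singularity comes from the large-$t$ tails

$$f_1\simeq\frac{\Gamma(a)\,t^{-\varepsilon}}{\varepsilon\,\Gamma(h+1)},\qquad f_2\simeq\frac{\Gamma(a)\,t^{-a}(1-t^{-\varepsilon})}{\varepsilon\,\Gamma(h+1-a)},\qquad f_3\simeq\Gamma(h-a)\,t^{a-h}.$$

Using $f^{11}=-(t\partial_t^2+m\partial_t)f$, the numerator in (3.12) becomes $-(h-a)f_1f_2f_3/t$. This gives $\mathcal W\simeq1/\big(d\,\Gamma(h)^2\varepsilon^2\big)$. By (3.11), this is $-\mathcal C/2$ at leading order.

### B.3 The value of $\mathcal W$ at $s=2$

We work in $3<d<4$ and continue in $d$. Let $G(x,y)=A(x)A(y)A(d-x-y)$ and $G=G(1,1)$. At $b=1$,

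$$\int\frac{d^dk}{\pi^h}\,\tau=\tfrac12\Big(G\,|q_1|^{d-4}+G\,|q_3|^{d-4}-q_2^2\,Y\Big),$$

where $Y(q_1,q_2,q_3)$ is the scalar triangle with unit indices. It is symmetric in its arguments.

By (A.1), the first two terms contribute $-Gh/\big(2(h-1)\Gamma(h)\big)$ to $\mathcal W$. In the third term, symmetrizing in $q_2\leftrightarrow q_3$ replaces $q_1\cdot q_2$ by $-q_1^2/2$. Thus

$$\mathcal W=-\frac{G\,h}{2(h-1)\Gamma(h)}+\tfrac14I(h-1,h-1),\qquad I(x,y)=\int\frac{d^dq_1}{\pi^h}\,\frac{Y}{|q_1|^{2x}|q_2|^{2y}}\bigg|_{|q_3|=1}. \tag{B.2}$$

Integration by parts in $q_1$ [17] gives

$$(d-2-x-y)\,I=G\,x\,\big[G(x+1,y)-G(x+1,y+2-h)\big]+(x\leftrightarrow y).$$

Set $x=h-1+\alpha_1$, $y=h-1+\alpha_2$ and $\alpha_3=-\alpha_1-\alpha_2$. The relation becomes

$$I=G\,\frac{\sum_i\alpha_i\,r(\alpha_i)}{\alpha_1\alpha_2\alpha_3}\prod_iA(h-1+\alpha_i),\qquad r(\alpha)=\frac{\Gamma(h-1+\alpha)\,\Gamma(h-1-\alpha)}{\Gamma(1+\alpha)\,\Gamma(1-\alpha)}. \tag{B.3}$$

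Since $\sum\alpha_i^3=3\alpha_1\alpha_2\alpha_3$, the limit $\alpha_i\to0$ is $3G\,[\psi_1(h-1)-\psi_1(1)]/\Gamma(h-1)$. Using $G=-2\Gamma(h)^2A(d-1)$, we obtain

$$\mathcal W\big|_{s=2}=-\frac{\Gamma(h)A(d-1)}2\Big[3(h-1)\Theta-\frac{2h-3}{h-1}\Big]. \tag{B.4}$$

This provides an independent check of (3.12). At $d=3$, $s=2$ one has $f_3=2\arctan\sqrt t/\sqrt t$, $f_2=(2-f_3)/t$ and $f_1=f_3-f_2$. The integral (3.12) is then elementary and equals $\pi(\pi^2-12)/4$, in agreement with (B.4).
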